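\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\eps}{\epsilon}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Corings and universal elements]{Corings and universal elements.\\
A short proof of the Frobenius criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a coring $\cC$ over a ring $A$ we give a short proof of
Brzezi\'nski's criterion for the forgetful functor from $\cC$-comodules to
$A$-modules to be Frobenius. The isomorphism of $\cC$ with its dual ring
and a finite dual basis of $\cC$ are both read off from one formula for the
coproduct. The proof uses neither Frobenius systems, nor the isomorphism
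between the categories of comodules and of modules over the dual ring, nor
Morita's theorem on Frobenius extensions. We also include a condensed proof
of the structure theorem for Galois corings.
\end{abstract}
\maketitle

\section{Introduction}
Corings and their dual rings go back to M.\ Sweedler \cite{Swe}. In
\cite{Brz:str} T.\ Brzezi\'nski showed that several theorems about
Hopf-type modules are really theorems about comodules of a coring. Our
subject is the Frobenius criterion \cite[Theorem~4.1]{Brz:str}, which
describes the corings whose forgetful functor has isomorphic left and right
adjoints. The proofs known to us transfer the question to a module
category, or classify the possible units and counits of an adjunction, or
specialise a more general theory. We show that these steps can be omitted.
The forgetful functor is Frobenius exactly when the coring is a free
comodule on one central element, and the criterion follows by comparing two
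comodule maps on this element.

Section~2 contains the proof, which gives the criterion with slightly
weaker hypotheses than the original ones. Apart from definitions, it relies
only on the uniqueness of adjoints and on the dual basis lemma for
projective modules. In Section~3 we prove the other structure theorem of
\cite{Brz:str}, which concerns Galois corings. There we only condense the
usual descent argument, and claim no new method. The separability criteria
of \cite[Section~3]{Brz:str} are independent of both theorems and are not
discussed. Section~4 compares the proof in Section~2 with its predecessors
and lists what it borrows from them.

Our notation is as follows. Rings and modules are unital, $\M_A$ is the
category of right modules over a ring $A$, and the symbol for an object
also stands for its identity map. Throughout, $\cC$ is an $A$-coring, i.e.,
an $(A,A)$-bimodule with a coassociative bimodule map
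$\Delta:\cC\to\cC\otimes_A\cC$, $c\mapsto c\sw1\otimes_A c\sw2$, and a
bimodule map $\eps:\cC\to A$ which is a counit for $\Delta$. We put
$\cC^A=\{e\in\cC\mid a\cdot e=e\cdot a \text{ for all } a\in A\}$. A
comodule is a right $A$-module $N$ with a coassociative, counital, right
$A$-linear map $\rho^N:N\to N\otimes_A\cC$,
$n\mapsto n\sw0\otimes_A n\sw1$. Comodules form a category $\M^\cC$ with
morphism groups $\Hom^\cC(-,-)$, and $F:\M^\cC\to\M_A$ is the forgetful
functor. For $M\in\M_A$ we make $M\otimes_A\cC$ a comodule by means of
$M\otimes_A\Delta$. Then
\[
\ell_m:\cC\to M\otimes_A\cC,\qquad c\mapsto m\otimes_A c,
\]
is a comodule map for every $m\in M$. In particular, left multiplication by
an element of $A$ is a comodule endomorphism of $\cC$.

\section{Frobenius properties and universal elements}
The dual ring of $\cC$ is the group $R={}_A\Hom(\cC,A)$ of left $A$-linear
maps, with product $(rr')(c)=r'(c\sw1\cdot r(c\sw2))$ and unit $\eps$ (cf.\
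\cite[3.2]{Swe}). It is an $(A,A)$-bimodule through the ring map
$\iota:A\to R$, $\iota(a)(c)=\eps(c)a$. For a comodule $N$, $n\in N$ and
$r\in R$ put $n\cdot r=n\sw0\cdot r(n\sw1)$. The counit laws give
\begin{equation}\label{counit}
n\cdot\iota(a)=n\cdot a,\qquad \eps(c\cdot r)=r(c),\qquad
(r\iota(a))(c)=r(c)a,
\end{equation}
while $(n\cdot r)\cdot r'$ and $n\cdot(rr')$ are both equal to
$n\sw0\cdot r'(n\sw1\cdot r(n\sw2))$. Thus comodules are right $R$-modules.
Comodule maps are evidently $R$-linear, so $\cC$ is an $(A,R)$-bimodule.

Recall that a functor is \emph{Frobenius} if it has a right adjoint which
is also its left adjoint. The extension $\iota:A\to R$ is \emph{Frobenius}
if the right $A$-module $R$ is finitely generated projective and there is
an $(A,R)$-bimodule isomorphism $R\cong\Hom_A(R,A)$, where
$(a\cdot h\cdot r)(r')=ah(rr')$.

\begin{theorem}\label{thm.fro}
For any $A$-coring $\cC$ the following conditions are equivalent.

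(1) $F:\M^\cC\to\M_A$ is a Frobenius functor.

(2) The left $A$-module $\cC$ is finitely generated projective, and
$\iota:A\to R$ is a Frobenius extension.

(3) The left $A$-module $\cC$ is projective, and the $(A,R)$-bimodules
$\cC$ and $R$ are isomorphic.

(4) The left $A$-module $\cC$ is projective, and for some $e\in\cC^A$ the
map $\phi_e:R\to\cC$, $r\mapsto e\cdot r$, is bijective.
\end{theorem}

In \cite[Theorem~4.1]{Brz:str} projectivity is a standing assumption, and
finite generation is also required in (3) and (4). Since (2) includes
finite generation, that statement is contained in Theorem~\ref{thm.fro}.

Call $e\in\cC$ \emph{universal} if for every comodule $N$ and every
$n\in N$ there is exactly one comodule map $f_n:\cC\to N$ with $f_n(e)=n$.
Two lemmas relate this property to (1) and to (4). The first is formal.

\begin{lemma}\label{lemma.yoneda}
$F$ is Frobenius if and only if $\cC^A$ contains a universal element.
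\end{lemma}
\begin{proof}
Let $A$ act on $\Hom^\cC(\cC,N)$ by $(f\cdot a)(c)=f(a\cdot c)$. For
$M\in\M_A$ and $N\in\M^\cC$ there are natural bijections
\begin{align*}
\Hom^\cC(N,M\otimes_A\cC)&\cong\Hom_A(N,M),
 & f&\mapsto (M\otimes_A\eps)\circ f,\\
\Hom^\cC(M\otimes_A\cC,N)&\cong\Hom_A(M,\Hom^\cC(\cC,N)),
 & f&\mapsto (m\mapsto f\circ\ell_m),
\end{align*}
whose inverses send $h$ to $(h\otimes_A\cC)\circ\rho^N$ and to
$m\otimes_Ac\mapsto h(m)(c)$, respectively. So $-\otimes_A\cC$ has left
adjoint $F$ and right adjoint $\Hom^\cC(\cC,-)$. By the uniqueness of
adjoints, $F$ is Frobenius if and only if there is an isomorphism
$\theta:\Hom^\cC(\cC,-)\to F$ of functors to $\M_A$.

Naturality forces $\theta_N(f)=f(e)$, where $e$ is the image of the
identity map under $\theta_\cC$. Conversely, evaluation at any $e\in\cC$ is
natural and additive. It is $A$-linear if and only if
$f(a\cdot e)=f(e\cdot a)$ for all $f$ and $a$, i.e., $e\in\cC^A$. It is
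bijective for all $N$ if and only if $e$ is universal.
\end{proof}

\begin{lemma}\label{lemma.univ}
An element $e\in\cC$ is universal if and only if $\cC$ is a projective left
$A$-module and $\phi_e:r\mapsto e\cdot r$ is bijective. In this case the
left $A$-module $\cC$ is finitely generated.
\end{lemma}
\begin{proof}
``$\Rightarrow$''. Write $\Delta(e)=\sum_i x_i\otimes_A y_i$, a finite sum.
Then for all $c\in\cC$,
\begin{equation}\label{key}
\sum_i f_c(x_i)\otimes_A y_i\;=\;\Delta(c)\;=\;\sum_i x_i\otimes_A f_{y_i}(c).
\end{equation}
The first equality is the colinearity of $f_c$, evaluated at $e$. The
second holds because $\Delta$ and $\sum_i\ell_{x_i}\circ f_{y_i}$ are
comodule maps $\cC\to\cC\otimes_A\cC$ which agree at $e$.

By uniqueness, $f_{d+d'}=f_d+f_{d'}$ and $f_{a\cdot d}=a\cdot f_d$ for
$d,d'\in\cC$ and $a\in A$. Hence each $c\in\cC$ determines an element
$r_c\in R$ by $r_c(d)=\eps(f_d(c))$. Apply $\eps\otimes_A\cC$ to the first
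equality in \eqref{key} and $\cC\otimes_A\eps$ to the second, to get
\[
\sum_i r_{x_i}(c)\cdot y_i\;=\;c\;=\;e\cdot r_c .
\]
Thus $\{r_{x_i},y_i\}$ is a finite dual basis of $\cC$, and $\phi_e$ is
surjective. It is injective because $e\cdot r$ determines $r$: we have
$r(d)=\eps(d\cdot r)=\eps(f_d(e\cdot r))$ for all $d\in\cC$.

``$\Leftarrow$''. The $R$-module $\cC$ is free with basis $e$. So for every
comodule $N$ and $n\in N$ there is exactly one $R$-linear map $f:\cC\to N$
with $f(e)=n$, and we need only show that $f$ is a comodule map. It is
$A$-linear by \eqref{counit}. For $c\in\cC$ put
$t=\rho^N(f(c))-f(c\sw1)\otimes_A c\sw2$. Then
\[
(N\otimes_A r)(t)=f(c)\cdot r-f(c\cdot r)=0\qquad\text{for all } r\in R .
\]
If $\{s_j\in R,\ c_j\in\cC\}$ is a dual basis of $\cC$, possibly infinite,
it follows that $t=\sum_j(N\otimes_A s_j)(t)\otimes_A c_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fro}]
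(1) $\Leftrightarrow$ (4). Combine the two lemmas. They also show that (4)
forces $\cC$ to be finitely generated.

(3) $\Leftrightarrow$ (4). The right $R$-linear maps $R\to\cC$ are the maps
$\phi_e$ with $e\in\cC$. Since $\phi_e(\iota(a)r)=(e\cdot a)\cdot r$ and
$a\cdot\phi_e(r)=(a\cdot e)\cdot r$, such a map is left $A$-linear exactly
when $e\in\cC^A$.

(2) $\Leftrightarrow$ (3). By the above, under either condition $\cC$ has a
finite dual basis $\{s_j,c_j\}$. Then $r=\sum_j s_j\iota(r(c_j))$ for all
$r\in R$. Hence $R$ is a finitely generated projective right $A$-module,
and $\alpha:\cC\to\Hom_A(R,A)$, $\alpha(c)(r)=r(c)$, has the inverse
$h\mapsto\sum_j h(s_j)\cdot c_j$. Moreover $\alpha$ is an $(A,R)$-bimodule
map, because $r'(a\cdot c\cdot r)=a\,(rr')(c)$. So the bimodule $R$ is
isomorphic to $\Hom_A(R,A)$ if and only if it is isomorphic to $\cC$.
\end{proof}

Finite generation, which is superfluous in (3) and (4), is needed in (2).

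\begin{example}
Let $k$ be a field, $A=k^{\mathbb N}$, and let $\cC=\bigoplus_iAu_i$ be the
ideal generated by the coordinate idempotents $u_i$. This is a projective
$A$-module, and a coring with $\Delta(u_i)=u_i\otimes_Au_i$ and with the
inclusion as counit. The map $\iota:A\to R\cong\prod_iu_iA$ is an
isomorphism, hence a Frobenius extension. But $\cC$ is not finitely
generated, so $F$ is not Frobenius.
\end{example}

\section{Galois-type properties}
In this section $g\in\cC$ is a grouplike element, i.e.,
$\Delta(g)=g\otimes_Ag$ and $\eps(g)=1$. Put
$B=\{b\in A\mid b\cdot g=g\cdot b\}$. A comodule $M$ gives the right
$B$-module $G(M)=M^{co\cC}=\{m\in M\mid\rho^M(m)=m\otimes_Ag\}$. A right
$B$-module $N$ gives the comodule $N\otimes_BA$, with coaction
$n\otimes_Ba\mapsto n\otimes_B1\otimes_Ag\cdot a$.

Recall that $A\otimes_BA$ is an $A$-coring with coproduct
$a\otimes_Ba'\mapsto(a\otimes_B1)\otimes_A(1\otimes_Ba')$ and with
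multiplication as counit. The only bimodule map $A\otimes_BA\to\cC$ sending
$1\otimes_B1$ to $g$ is $\chi:a\otimes_Ba'\mapsto a\cdot g\cdot a'$. It is a
coring map because $g$ is grouplike, and $\cC$ is called \emph{Galois} if
it is bijective. The next statement is \cite[Theorem~5.6]{Brz:str}.

\begin{theorem}\label{thm.gal}
(1) If $\cC$ is Galois and the left $B$-module $A$ is faithfully flat, then
$-\otimes_BA$ and $G$ are inverse equivalences between $\M_B$ and $\M^\cC$.

(2) If these functors are inverse equivalences, then $\cC$ is Galois. If,
in addition, the left $A$-module $\cC$ is flat, then the left $B$-module
$A$ is faithfully flat.
\end{theorem}
\begin{proof}
Let $N\in\M_B$ and $M\in\M^\cC$. An $A$-linear map $N\otimes_BA\to M$ has
the form $\hat u:n\otimes_Ba\mapsto u(n)\cdot a$ for a unique $B$-linear
$u:N\to M$, and it is colinear exactly when $u(N)\subseteq M^{co\cC}$. So
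$-\otimes_BA$ is left adjoint to $G$. The two functors are inverse
equivalences if and only if, for all $B$-linear $u:N\to M^{co\cC}$,
\begin{equation}\label{transpose}
\hat u\text{ is bijective}\iff u\text{ is bijective}.
\end{equation}
Indeed, the counit $\Psi_M$ is the map $\hat u$ for which $u$ is the
identity, and the unit is the map $u$ for which $\hat u$ is the identity,
so \eqref{transpose} makes both invertible. The converse follows from
$\hat u=\Psi_M\circ(u\otimes_BA)$, since an equivalence preserves and
reflects isomorphisms.

(1) Use $\chi$ to identify $X\otimes_A\cC$ with $X\otimes_BA$ for every
$X\in\M_A$. Then $M^{co\cC}$ is the kernel of the $B$-linear map
$\delta:m\mapsto\rho^M(m)-m\otimes_B1$, and coassociativity reads
$(\delta\otimes_BA)\circ\rho^M=0$. By flatness, $\rho^M$ takes values in
$M^{co\cC}\otimes_BA\subseteq M\otimes_BA$. It is injective by the counit
law, and $\rho^M(m\cdot a)=m\otimes_Ba$ for $m\in M^{co\cC}$. Hence
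$\rho^M:M\to M^{co\cC}\otimes_BA$ is a bijection, and
$\rho^M\circ\hat u=u\otimes_BA$. Faithful flatness now gives
\eqref{transpose}.

(2) The map $u:A\to\cC^{co\cC}$, $a\mapsto a\cdot g$, has inverse $\eps$,
since $\Delta(c)=c\otimes_Ag$ implies $c=\eps(c)\cdot g$. Therefore
$\hat u=\chi$ is bijective.

Suppose that $\cC$ is flat. Let $v:N'\to N$ be an injection in $\M_B$ and
let $K\subseteq X=N'\otimes_BA$ be the kernel of $v\otimes_BA$. Then
$\rho^X(K)$ lies in $\ker(v\otimes_BA\otimes_A\cC)=K\otimes_A\cC$, and
$K\otimes_A\cC\otimes_A\cC$ embeds in $X\otimes_A\cC\otimes_A\cC$, so $K$
is a comodule. The unit identifies $G(v\otimes_BA)$ with $v$, so
$K^{co\cC}=0$ and $K\cong K^{co\cC}\otimes_BA=0$. Thus $A$ is flat.
Finally, $N\otimes_BA=0$ implies $N\cong G(N\otimes_BA)=0$.
\end{proof}

Inverting the counit by means of the coaction is the classical argument of
faithfully flat descent. It is written out for corings by S.\ Caenepeel in
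\cite[Proposition~2.2]{Cae}. The formal criterion \eqref{transpose} merely
saves a separate treatment of the unit. Part (2) follows \cite{Brz:str},
with a single kernel in place of the abelian structure of $\M^\cC$.

\section{Comments on earlier proofs}
The original proof of the Frobenius criterion in \cite{Brz:str} first shows
that $\cC$ is finitely generated. It then constructs a coaction on every
$R$-module, to obtain an isomorphism of categories $\M^\cC\cong\M_R$.
Lastly it invokes the theorem that restriction of scalars is a Frobenius
functor exactly for Frobenius extensions \cite{Mor}, \cite{MenNas}.

A second approach is due to S.\ Caenepeel, E.\ De Groot and G.\ Militaru
\cite[Section~5]{CDM}. They determine the natural transformations which
could serve as the unit and the counit, and turn the triangle identities
into equations for a \emph{Frobenius system}, which consists of
$e\in\cC^A$ and a bimodule map $\cC\otimes_A\cC\to A$. Such a system yields
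a dual basis, so that projectivity follows from condition (1)
\cite[Corollary~2.3]{Brz:tow}. See also \cite[27.8--27.10]{BW}, the
account on which the recent paper \cite{BCKK} relies. The criterion has
further been derived from a general study of Frobenius functors between
comodule categories \cite[Corollary~4.5]{GZ}, and from comparisons of
Morita contexts \cite{IV}.

Several ingredients of Section~2 come from this literature. The element
$e$, the endomorphisms $f_c$ and the first equality in \eqref{key} occur in
the proof of \cite[Lemma~4.2]{Brz:str}, which follows \cite{CMZ} and uses
them to obtain finite generation. Lemma~\ref{lemma.yoneda} is Yoneda's
lemma applied to two known adjunctions, both recorded in \cite{Brz:str}.
Formula \eqref{key}, written in terms of a product on $\cC$, is deduced
from a Frobenius system in the proof of \cite[Theorem~3.1]{Brz:tow}. The
argument that $R$-linear maps between comodules are colinear is standard
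(cf.\ \cite{Wis}), and the routine passage between (2), (3) and (4) is that
of \cite{Brz:str}.

The step which we have not found elsewhere is to apply the universal
property of $e$ with target $\cC\otimes_A\cC$. This gives the second
equality in \eqref{key}, and with it the inverse of $\phi_e$, without
computation. In the opposite direction, universality concerns only maps
between objects which are already comodules. As a result, no $R$-module has
to be equipped with a coaction, no counit has to be constructed, and no
theorem on Frobenius extensions has to be quoted.

\end{document}
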